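\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Osgood's condition and Lagrangian mean curvature]{Osgood's condition and regularity for Lagrangian mean curvature type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that convex viscosity solutions of Lagrangian mean curvature type equations are $C^{2,\alpha}$ when the phase is $C^\alpha$, is convex in the gradient variable, and has a modulus of continuity satisfying Osgood's condition. Bhattacharya--Shankar required a $C^2$ phase. Lipschitz and log-Lipschitz phases are included, and every modulus violating Osgood's condition admits a solution which is not $C^1$. For general H\"older phases, we find the exact $C^{1,\beta}$ threshold for regularity and settle its endpoint. Both results come from a Harnack type inequality, which also yields a constant rank theorem for equations that cannot be differentiated.
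\end{abstract}

\maketitle

\section{Introduction}

This paper determines how rough the phase $\psi$ may be if convex viscosity solutions of
\begin{equation}\label{eq}
\Theta(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\psi(x,u,Du)
\end{equation}
are to be classical. Here $\lambda_i(M)$ are the eigenvalues of a symmetric matrix $M$.

\smallskip
\textbf{Lagrangian mean curvature.} By Harvey--Lawson \cite{HL}, the gradient graph $(x,Du(x))\subset\mathbb C^n$ has mean curvature vector $J\nabla_g\Theta$. Constant phases thus describe special Lagrangian graphs, and Lipschitz phases $\psi(x,Du)$ describe graphs of bounded mean curvature. The shrinkers, expanders, translators and rotators of Lagrangian mean curvature flow also have potentials solving equations of the form \eqref{eq}; see \cite{BS2}.

\smallskip
\textbf{Convex viscosity solutions.} Interior regularity is due to Chen--Shankar--Yuan \cite{CSY} for constant phase, and to Bhattacharya--Shankar \cite{BS1} for $\psi(x)\in C^{2,\alpha}$. The work closest to ours is \cite{BS2}, where Bhattacharya--Shankar obtain regularity in two situations:
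\begin{enumerate}
\item[(a)] $\psi(x,s,p)$ is $C^2$ and convex in $p$;
\item[(b)] $\psi\in C^a$ with $0<a\le2$, and $u\in C^{1,\beta}$ with $\beta>1/(1+a)$.
\end{enumerate}
A priori estimates for $C^2$ phases of this general form were studied by Bhattacharya--Wall \cite{BW}.

\smallskip
\textbf{Lipschitz phases.} For Lipschitz $\psi=\psi(x)$, Zhou \cite{Z} proved Hessian estimates for smooth solutions which are convex or have supercritical phase $\psi>(n-2)\pi/2$. He deduced regularity of viscosity solutions in the supercritical case. The convex case was left open there, for lack of smooth convex approximations. Ding \cite{D} and Chen--Zhou--Zhu \cite{CZZ} later reached the critical phase. Singular solutions with H\"older phase \cite{B} show that Lipschitz continuity cannot be weakened within the H\"older scale.

\smallskip
We settle the convex case, allow dependence on $u$ and $Du$, and show that the true borderline lies below Lipschitz continuity.

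\medskip\noindent
\textbf{Notations.}
\begin{itemize}
\item[1.] Function spaces on open sets are local unless a norm is written. Always $0<\alpha<1$, and $B_r=B_r(0)$.
\item[2.] We write $u\in c^{1,\beta}$ if $u\in C^1$ and $|Du(x)-Du(x')|=o(|x-x'|^\beta)$ as $|x-x'|\to0$, uniformly on compact sets.
\item[3.] A \emph{modulus} is a continuous nondecreasing $\omega:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, with $\omega(\tau)/\tau$ nonincreasing. It is subadditive, and
\begin{equation}\label{mod}
\omega(\tau)\le(1+\tau/\tau')\,\omega(\tau')\qquad(\tau\ge0,\ \tau'>0).
\end{equation}
A function $f$ \emph{has modulus} $\omega$ if $|f(z)-f(z')|\le\omega(|z-z'|)$.
\end{itemize}

\begin{definition}[Osgood continuity]
A modulus is \emph{Osgood} if $\int_0^1d\tau/\omega(\tau)=\infty$. A function is \emph{Osgood continuous} if it has an Osgood modulus on each compact set.
\end{definition}

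\begin{definition}[Partial convexity of order $\gamma$]
As in \cite{BS2}, $\psi$ is \emph{partially convex} if it is convex in $p$. For $0<\gamma\le2$, we call $\psi$ \emph{partially convex of order $\gamma$} if on each compact set there is a constant $C$ with
\begin{equation}\label{order}
\psi\Big(x,s,\sum c_ip_i\Big)\le\sum c_i\psi(x,s,p_i)+C\max_{i,j}|p_i-p_j|^\gamma
\end{equation}
for all finite convex combinations. Order $\gamma=\infty$ means partially convex. In that case $r^\gamma$ and $1/(1+\gamma)$ stand for $0$.
\end{definition}

By Taylor's theorem, \eqref{order} holds for the sum of a partially convex function and a function which is locally uniformly $C^\gamma$ in $p$. Our main results are the following.

\begin{theorem}\label{thm1}
Let $u$ be a convex viscosity solution of \eqref{eq} on $B_1\subset\R^n$. If $\psi\in C^\alpha(B_1\times\R\times\R^n)$ is partially convex and Osgood continuous, then $u\in C^{2,\alpha}(B_1)$.

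Suppose moreover that $\|u\|_{C^{0,1}(B_1)}\le K$, and that on $B_1\times(-2K,2K)\times B_{2K}$ the phase has $C^\alpha$ norm at most $K$ and has the Osgood modulus $\omega$. Then
\begin{equation}\label{est}
\|u\|_{C^{2,\alpha}(B_{1/2})}\le C(n,\alpha,\omega,K).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $u$ be a convex viscosity solution of \eqref{eq} on $B_1\subset\R^n$. Let $\psi\in C^\alpha(B_1\times\R\times\R^n)$ be partially convex of order $\gamma\in[\alpha,2]\cup\{\infty\}$, and put
\begin{equation}\label{beta}
\beta=\max\Big\{1-\alpha,\ \frac1{1+\gamma}\Big\}.
\end{equation}
If $u\in c^{1,\beta}(B_1)$, in particular if $u\in W^{2,n/(1-\beta)}(B_1)$, then $u\in C^{2,\alpha}(B_1)$.
\end{theorem}

The method also applies to nonconvex solutions with supercritical phase.

\begin{theorem}\label{thm3}
Let $n\ge2$, and let $u\in C(B_1)$ be a viscosity solution of \eqref{eq} with $\psi=\psi(x,s)>(n-2)\pi/2$. If $\psi$ is $C^\alpha$ and Osgood continuous, then $u\in C^2(B_1)$.
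\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm3} cover moduli behaving like $\tau$, $\tau\log\frac1\tau$ or $\tau\log\frac1\tau\log\log\frac1\tau$ near $0$, for which the H\"older hypothesis is automatic. Higher regularity for smoother phases follows from Schauder theory, so Theorem \ref{thm1} contains (a). Theorem \ref{thm2} with $\gamma=a$ contains (b) and adds its endpoint; for $a\ge1$, take $\alpha$ near $1$. For partially convex $C^\alpha$ phases, such as $\psi(x,u)$, it lowers the exponent in (b) from $1/(1+\alpha)$ to $1-\alpha$. Theorem \ref{thm3} takes the regularity in \cite{Z} below Lipschitz phases. It does not include the critical phase treated in \cite{D,CZZ}.
\end{remark}

\begin{remark}
The thresholds are exact, as shown in Section \ref{sec:sing}.
\begin{enumerate}
\item[1.] For \emph{every} non-Osgood modulus $\omega$, some supercritical $\psi(x)\in C^\alpha$ with modulus $\omega$ admits a convex viscosity solution which is not $C^1$.
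\item[2.] For every $\alpha$ and $\gamma$, Theorem \ref{thm2} fails if $c^{1,\beta}$ is replaced by $C^{1,\beta}$, or if the Sobolev exponent is lowered.
\end{enumerate}
For the Monge--Amp\`ere equation, the analogous H\"older and Sobolev criteria are due to Urbas \cite{U}, and the critical Sobolev case to Collins--Mooney \cite{CM}.
\end{remark}

Our starting point is taken from \cite{CSY,BS2}. The Legendre transform $w$ of $u+|x|^2/2$ is $C^{2,\alpha}$, and $u$ is regular once $D^2w>0$. It was observed in \cite{BS2} that this is a constant rank problem. The constant rank theorems of Caffarelli--Friedman \cite{CF}, Caffarelli--Guan--Ma \cite{CGM}, Bian--Guan \cite{BG} and \cite{BS2}, like the weak Harnack inequality for eigenvalues of Sz\'ekelyhidi--Weinkove \cite{SW}, are proved by differentiating the equation twice. Ours cannot be differentiated once.

We instead take a partial Legendre transform of $w$ in its nondegenerate directions; see Guan--Phong \cite{GP} for other uses of such transforms. The degenerate part of the Hessian becomes a block $S\ge0$ in fixed directions $t$, along which the rough arguments $(x,u)$ of $\psi$ move with speed $O(|S|)$. On a ball of radius $r$ where $S$ has size $m$, freezing these arguments in $t$ therefore costs only $\omega(rm)$, instead of $\omega(r)$. The frozen equation can be differentiated twice in $t$. Comparison with its solution, in the spirit of Caffarelli's perturbation theory \cite{CC}, gives a Harnack inequality for $S$ as long as $\omega(rm)\ll m$. Osgood's condition says that these radii have infinite sum over geometrically decreasing levels $m$, so a zero of $S$ spreads. The condition plays a related role in Julin's Harnack inequality \cite{J} for equations with non-Lipschitz gradient terms.

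\smallskip
Section \ref{sec:dual} collects the properties of $w$. Section \ref{sec:rank} proves the Harnack inequality and the constant rank theorem, and Section \ref{sec:holder} gives the substitute for H\"older equations. The main theorems are deduced in Section \ref{sec:proofs}, and the singular solutions appear in Section \ref{sec:sing}.

\section{Regularity of the Legendre transform}\label{sec:dual}

Our hypotheses are preserved by $u\mapsto r^{-2}u(x_0+r\,\cdot)$, so we may assume that the convex function $u$ is Lipschitz on $\overline B_1$. Set
\begin{equation}\label{w}
U(x)=u(x)+\tfrac12|x|^2,\qquad w(y)=\max_{x\in\overline B_1}\big(x\cdot y-U(x)\big).
\end{equation}
Then $w\in C^{1,1}(\R^n)$, $0\le D^2w\le I$, and $Dw(y)$ is the unique maximizer. The set
\[
\Omega=\partial U(B_1)=(Dw)^{-1}(B_1)
\]
is open. It is connected because $Dw:\Omega\to B_1$ is a proper surjection with convex fibers. The rotated potential of \cite{CSY,BS2} is $\bar u(\bar x)=|\bar x|^2/2-w(\sqrt2\,\bar x)$. In our notation, their regularity result reads as follows.

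\begin{theorem}[{\cite[Theorems 2.1, 2.2 and Proposition 2.1]{BS2}}]\label{thm:BS}
Let $u$ be a convex viscosity solution of \eqref{eq} with $\psi\in C^\alpha$. Assume that $\psi$ is partially convex or that $u\in C^1$. Then $w\in C^{2,\alpha}(\Omega)$, and
\begin{equation}\label{rot}
\Theta(I-2D^2w(y))=\psi(x,u(x),y-x)-n\pi/4,\qquad x=Dw(y).
\end{equation}
\end{theorem}

That no H\"older exponent is lost when $\alpha<1$ is recorded at the end of the proof of \cite[Theorem 2.1]{BS2}. Next we extend the operator beyond $M\le I$, using the concave extension of the arctangent from \cite[Section 5]{BS2}.

\begin{lemma}\label{lem:F}
There is $F\in C^{2,1}(\mathrm{Sym}(n))$ with $(F^{ij})=(\partial F/\partial M_{ij})>0$, such that $P\mapsto F(P^{-1})$ is convex on $\{P>0\}$ and $F(M)=-\Theta(I-2M)-n\pi/4$ for $M\le I$.
\end{lemma}

\begin{proof}
Let $f(\mu)=\arctan(2\mu-1)-\pi/4$ for $\mu\le1$ and $f(\mu)=1-1/\mu$ for $\mu\ge1$. The two formulas agree to second order at $1$, so $f\in C^{2,1}$, and $f'>0$. Put $F(M)=\tr f(M)$. The function $f(1/\tau)$ equals $1-\tau$ on $(0,1]$ and $-\arctan(\tau-1)$ on $[1,\infty)$. It is convex, hence so is $F(P^{-1})$.

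For a polynomial $\tilde f$ and $M=\operatorname{diag}(\mu_i)$,
\[
\frac{d^3}{ds^3}\Big|_{s=0}\tr\tilde f(M+sZ)=2\sum_{i,j,l}\tilde f'[\mu_i,\mu_j,\mu_l]\,Z_{ij}Z_{jl}Z_{li}.
\]
The divided differences are bounded by $\sup|\tilde f'''|$ on an interval containing the $\mu_i$. Approximating $f$ on bounded intervals by polynomials with uniformly bounded third derivatives gives $F\in C^{2,1}$.
\end{proof}

Since $U(Dw)=y\cdot Dw-w$, equation \eqref{rot} becomes
\begin{equation}\label{dual}
F(D^2w)+g(Dw,\ y\cdot Dw-w,\ y)=0,
\end{equation}
where $g(x,v,y)=\psi(x,v-|x|^2/2,y-x)$. The function $g$ inherits H\"older continuity, Osgood continuity and partial convexity of any order from $\psi$.

The next lemma is needed only for \eqref{est}. We use a scaling argument as in \cite{Si}.

\begin{lemma}\label{lem:unif}
If $v\in C^{2,\alpha}(\overline B_1)$, $-I\le D^2v\le I$ and $[\Theta(D^2v)]_{C^\alpha(B_1)}\le K$, then $[D^2v]_{C^\alpha(B_{1/2})}\le C(n,\alpha,K)$.
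\end{lemma}

\begin{proof}
Let $d(y,y')=1-\max(|y|,|y'|)$ and
\[
N(v)=\sup_{y\ne y'}d(y,y')^\alpha\,\frac{|D^2v(y)-D^2v(y')|}{|y-y'|^\alpha}.
\]
Suppose $N_j=N(v_j)\to\infty$. Choose $y_j,y_j'$ realizing half of the supremum, and put $s_j=d(y_j,y_j')N_j^{-1/\alpha}$. Let $\hat v_j$ be $s_j^{-2}v_j(y_j+s_j\,\cdot)$ minus its affine part at $0$. On the ball of radius $N_j^{1/\alpha}/2$ we have $[D^2\hat v_j]_{C^\alpha}\le2$ and $[\Theta(D^2\hat v_j)]_{C^\alpha}\le Ks_j^\alpha\to0$. The points $e_j=(y_j'-y_j)/s_j\ne0$ satisfy
\begin{equation}\label{nontriv}
|D^2\hat v_j(e_j)-D^2\hat v_j(0)|\ge\tfrac12|e_j|^\alpha,
\end{equation}
so they are bounded.

A subsequence converges locally in $C^2$ to an entire solution $Q$ of constant phase with $-I\le D^2Q\le I$. It is smooth by Schauder theory, and Yuan \cite[p.~122, Step B]{Y1} proved that every such solution is a quadratic polynomial. Now $\hat v_j-Q$ solves a uniformly elliptic linear equation whose coefficients are bounded in $C^\alpha$ and whose right side tends to $0$ locally in $C^\alpha$. Hence $\hat v_j\to Q$ locally in $C^{2,\alpha}$, contradicting \eqref{nontriv}.
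\end{proof}

\section{A constant rank theorem for rough equations}\label{sec:rank}

In this section and the next, $\Omega\subset\R^n$ is any open set, and $w\in C^{2,\alpha}(\Omega)$ is any solution of \eqref{dual} with $D^2w\ge0$. We assume:
\begin{enumerate}
\item[(H1)] $F$ is $C^{2,1}$ with $(F^{ij})>0$ on an open set $\mathcal U\supset D^2w(\Omega)$, and $P\mapsto F(P^{-1})$ is locally convex on $\{P>0:P^{-1}\in\mathcal U\}$.
\item[(H2)] Near each point $(Dw(y),y\cdot Dw(y)-w(y),y)$, the function $g$ is $C^\alpha$ and is partially convex of order $\gamma\in[\alpha,2]\cup\{\infty\}$ in its last argument.
\end{enumerate}

\begin{theorem}\label{thm:rank}
Assume \textup{(H1)} and \textup{(H2)} with $\gamma=\infty$. If $g$ is Osgood continuous, then $D^2w$ has locally constant rank.
\end{theorem}

Until Section \ref{sec:osgood} we use only (H1) and (H2). Fix $y_0\in\Omega$ with $k=\dim\ker D^2w(y_0)\ge1$. Constants $C$ may depend on $w,F,g$ and $y_0$, but not on the centers, radii and levels introduced below.

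\subsection{The partial Legendre transform}
Rotate coordinates so that the kernel is $\R^k\times\{0\}$, and write $y=(t,\eta)\in\R^k\times\R^{n-k}$. Near $y_0$, the map $y\mapsto z=(t,\xi)$ with $\xi=D_\eta w$ is a $C^{1,\alpha}$ diffeomorphism. Let $z_0$ be the image of $y_0$, and define
\[
h(t,\xi)=w(t,\eta)-\xi\cdot\eta,\qquad S=D_t^2h.
\]
If $k=n$, then $h=w$. We have $Dh=(D_tw,-\eta)$, so $h\in C^{2,\alpha}$. Differentiating again gives $D^2w=\mathcal T(D^2h)$, where
\[
M=\begin{pmatrix}M_{tt}&A\\A^T&-N\end{pmatrix},\quad
\mathcal T(M)=\begin{pmatrix}M_{tt}+AN^{-1}A^T&AN^{-1}\\N^{-1}A^T&N^{-1}\end{pmatrix},\quad N>0.
\]
Thus $S$ is the Schur complement of $D^2_\eta w$ in $D^2w$, and
\begin{equation}\label{S}
S\ge0,\qquad S(z_0)=0,\qquad\rank D^2w=\rank D^2w(y_0)+\rank S.
\end{equation}
With $G=F\circ\mathcal T$, equation \eqref{dual} reads
\begin{equation}\label{heq}
G(D^2h)+g(X,Y)=0,\qquad Y=(t,-D_\xi h),
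\end{equation}
where $X=(D_th,\ \xi,\ t\cdot D_th-h)$. Since $D_t(t\cdot D_th-h)=St$,
\begin{equation}\label{X}
|DX|\le C,\qquad|D_tX|\le C|S|.
\end{equation}

At $M_0=D^2h(z_0)$ the block $A$ vanishes, so $D\mathcal T(M_0)Z=JZJ$ with $J=\operatorname{diag}(I,N^{-1})$. Hence $G$ is uniformly elliptic, with finite $C^{2,1}$ norm, on a small Euclidean ball $\mathcal B$ of matrices centered at $M_0$. Let $Z_t$ denote the first $k$ rows of a symmetric matrix $Z$. We claim that
\begin{equation}\label{struct}
D^2G(M)[Z,Z]\ge-C|Z||Z_t|-C|M_{tt}||Z|^2\qquad(M\in\mathcal B).
\end{equation}
Indeed, if $M_{tt}>0$, then $\mathcal T(M)>0$ and
\[
\mathcal T(M)^{-1}=\begin{pmatrix}M_{tt}^{-1}&-M_{tt}^{-1}A\\-A^TM_{tt}^{-1}&N+A^TM_{tt}^{-1}A\end{pmatrix}
\]
is affine in $N$. By (H1), $D^2G(M)[Z,Z]\ge0$ whenever $M_{tt}>0$ and $Z_t=0$. By continuity the same holds when $M_{tt}=0$. For general $M$ and $Z$, replace $M_{tt}$ and the first $k$ rows and columns of $Z$ by zero. The new $M$ lies in $\mathcal B$, where $D^2G$ is bounded and Lipschitz. This proves \eqref{struct}.

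We may assume $n\ge3$. Otherwise add two $\xi$ variables on which $h$ and $X$ do not depend, add the trace of the new diagonal block to $G$, and let $g$ ignore the new components of $Y$. This preserves \eqref{S}--\eqref{struct}.

Fix a compact convex neighborhood of $(X(z_0),Y(z_0))$ on which (H2) holds, and let $\omega$ be a modulus of $g$ there. Choose $R>0$ so that $h\in C^{2,\alpha}(\overline B_{3R}(z_0))$, and so that on this ball $(X,Y)$ and $D^2h$ stay in the interiors of that neighborhood and of $\mathcal B$. Fix $1<q<n/(n-1)$, so that the dual exponent satisfies $q'>n$. Define
\[
m(z,r)=\Big(\frac1{|B_r|}\int_{B_r(z)}|S|^q\Big)^{1/q}.
\]

\subsection{A linear estimate}
Let $L=a^{ij}\partial_{ij}$ be uniformly elliptic with $a^{ij}\in C^\alpha(\overline B_1)$. We use the theorem of Hueber--Sieveking \cite{HS}: on a ball, the Green functions of $L$ and $\Delta$ have ratio between $C^{-1}$ and $C$, where $C$ depends only on the ball, $\alpha$, the ellipticity constants and $\|a^{ij}\|_{C^\alpha}$.

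\begin{lemma}\label{lem:lin}
Let $v\in C^{2,\alpha}(\overline B_1)$ satisfy $Lv\le f$. For $0<\kappa\le1/2$,
\[
\|v\|_{W^{1,q}(B_{1/2})}\le\frac C{|B_\kappa|}\int_{B_\kappa}|v|+C\kappa^{-n}\big(\|v^-\|_{L^1(B_1)}+\|f\|_{L^1(B_1)}\big).
\]
Here $C$ depends only on $n,q,\alpha$, the ellipticity constants and $\|a^{ij}\|_{C^\alpha}$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Green function of $L$ on $B_1$ or on $B_{3/4}$. Then $\mathcal G(z,z')\le C|z-z'|^{2-n}$, and the interior gradient estimate gives $|D_z\mathcal G|\le C|z-z'|^{1-n}$ for $z\in B_{1/2}$. Since $q<n/(n-1)$, the Green operator is bounded from $L^1$ to $L^1$ and to $W^{1,q}(B_{1/2})$.

Let $v_1\ge0$ be the Green potential of $(Lv)^+$ in $B_1$. Then
\[
\|v_1\|_{L^1(B_1)}+\|v_1\|_{W^{1,q}(B_{1/2})}\le C\|f\|_{L^1},\qquad L(v+v_1)=-(Lv)^-\le0.
\]
The local maximum principle \cite[Theorem 9.20]{GT} gives $b:=\sup_{B_{3/4}}(v+v_1)^-\le C\|v^-\|_{L^1}$. So $V=v+v_1+b$ is a nonnegative supersolution in $B_{3/4}$.

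Write $V=V_1+V_2$, where $V_1\ge0$ is the Green potential in $B_{3/4}$ of $(Lv)^-\mathbf 1_{B_{5/8}}$. Then $V_2\ge0$ by the maximum principle, and $LV_2=0$ in $B_{5/8}$. The Green function of $B_{3/4}$ is at least $C^{-1}$ on $B_{5/8}\times B_{5/8}$, so
\[
\|V_1\|_{W^{1,q}(B_{1/2})}\le C\int_{B_{5/8}}(Lv)^-\le C\inf_{B_{1/2}}V.
\]
The Harnack inequality and the gradient estimate give the same bound for $V_2$. Finally, $\inf_{B_{1/2}}V$ is at most the average of $|v|+v_1+b$ over $B_\kappa$. The lemma follows from $v=V-v_1-b$.
\end{proof}

\subsection{An approximate Harnack inequality}
This is the main estimate. It matters that the first coefficient on the right is independent of $\kappa$.

\begin{proposition}\label{prop:H}
There are $C_0\ge1$ and $r_0\in(0,R/20)$ such that, for $z\in B_{2R}(z_0)$, $0<r\le r_0$ and $0<\kappa\le1$,
\begin{equation}\label{H}
m(z,r)\le C_0\,m(z,\kappa r)+C_0\kappa^{-n}\Big[r^\alpha m(z,8r)+\omega\big(r\,m(z,8r)\big)+r^\gamma\Big].
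\end{equation}
\end{proposition}

\begin{proof}
Call the center $z_1$. For small $r$, put $\e=r^\alpha$, $M_1=D^2h(z_1)$, and
\[
H(z)=r^{-2}\big(h(z_1+rz)-h(z_1)-rDh(z_1)\cdot z\big).
\]
Then $\|D^2H-M_1\|_{C^\alpha(B_1)}\le C\e$. For a function $W$ of the rescaled variable $z=(t,\xi)$, write $Y[W]=(t,-D_\xi W)$. Thus $Y(z_1+rz)=Y(z_1)+rY[H](z)$. Fix $N_0$, independent of $z_1$ and $r$, with $|Y[H]|\le N_0-1$ on $B_1$.

\smallskip
\emph{Step 1. Freezing the rough arguments in $t$.} For $|\xi|\le1$, let $\bar X(\xi)$ be the average of $X(z_1+r(t,\xi))$ over $|t|<1$. The Poincar\'e inequality in $t$ and \eqref{X} give
\begin{equation}\label{poin}
\|X(z_1+r\,\cdot)-\bar X\|_{L^q(B_1)}\le Cr\,m(z_1,2r).
\end{equation}
For $|y|\le3N_0$ set
\[
\phi_0(\xi,y)=g\big(\bar X(\xi),Y(z_1)+ry\big)-g\big(X(z_1),Y(z_1)\big),
\]
so that $\|\phi_0\|_{C^\alpha}\le C\e$. Let $\phi_1(\xi,\cdot)$ be the convex envelope of $\phi_0(\xi,\cdot)$ on $\overline B_{3N_0}$. By \eqref{order}, $0\le\phi_0-\phi_1\le Cr^\gamma$. Taking envelopes does not increase uniform distances. Hence $|\phi_1|\le C\e$, and the $C^\alpha$ seminorm of $\phi_1$ in $\xi$ is at most $C\e$. Convexity then gives $|D_y\phi_1|\le C\e$ for $|y|\le2N_0$.

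Extend $\phi_1$ to all $\xi$ by nearest point projection onto the unit ball, and mollify. Given $\iota>0$, we obtain a smooth $\phi$ on $\{|\xi|\le1,\ |y|\le N_0\}$, convex in $y$, with
\begin{equation}\label{phi}
\|\phi\|_{C^\alpha}+\sup|D_y\phi|\le C\e,\qquad|\phi-\phi_0|\le Cr^\gamma+\iota.
\end{equation}
No constant will depend on $\iota$. Define $E=G(D^2H)-G(M_1)+\phi(\xi,Y[H])$. By \eqref{heq},
\[
|E|\le\omega\big(|X(z_1+r\,\cdot)-\bar X|\big)+Cr^\gamma+\iota.
\]
So \eqref{mod} and \eqref{poin} imply
\begin{equation}\label{E}
\|E\|_{L^q(B_1)}\le C\mathcal E,\qquad\mathcal E:=\omega\big(r\,m(z_1,2r)\big)+r^\gamma+\iota.
\end{equation}

\emph{Step 2. Solving the frozen equation.} We find $W=H+\chi$, with $\chi=0$ on $\partial B_1$, such that
\begin{equation}\label{frozen}
G(D^2W)-G(M_1)+\phi(\xi,Y[W])=0\quad\text{in }B_1.
\end{equation}
Let $L_1=G^{ij}(M_1)\partial_{ij}$ and $\mathcal R(M)=G(M)-G(M_1)-DG(M_1)(M-M_1)$. Given $\chi$, solve
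\[
L_1\hat\chi=-\phi(\xi,Y[H+\chi])-DG(M_1)(D^2H-M_1)-\mathcal R(D^2H+D^2\chi)
\]
with $\hat\chi=0$ on $\partial B_1$. If $\|\chi\|_{C^{2,\alpha}(\overline B_1)}\le\Lambda\e$ and $(1+\Lambda)\e$ is small, the Schauder estimate gives
\[
\|\hat\chi\|_{C^{2,\alpha}(\overline B_1)}\le C\e+C(1+\Lambda)^2\e^2.
\]
Choose $\Lambda$ large and then $r$ small. The map $\chi\mapsto\hat\chi$ then preserves the closed ball of radius $\Lambda\e$ in $C^{2,\alpha}(\overline B_1)$. In the $C^2$ topology this ball is compact and the map is continuous, so there is a fixed point. It solves \eqref{frozen}. Since $G\in C^{2,1}$ and $\phi$ is smooth, $W$ is $C^{4,\alpha}$ in the interior \cite[Lemma 17.16]{GT}.

Subtracting the definition of $E$ from \eqref{frozen} gives $|L_1\chi|\le C\e(|D^2\chi|+|D\chi|)+|E|$. For small $\e$, the global $W^{2,q}$ estimate \cite[Lemma 9.17]{GT} and \eqref{E} yield
\begin{equation}\label{chi}
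\|D^2\chi\|_{L^q(B_1)}\le C\mathcal E.
\end{equation}

\emph{Step 3. Differentiating in $t$.} Put
\[
L=G^{ij}(D^2W)\partial_{ij},\qquad\Sigma=D_t^2W,\qquad T=|D^2D_tW|.
\]
Since $\|D^2W-M_1\|_{C^\alpha}\le C\e$, the operator $L$ has uniform ellipticity and $C^\alpha$ bounds. Let $e\in\R^k\times\{0\}$ be a unit vector. Then $\partial_e\xi=0$, so
\[
LW_e=-D_y\phi\cdot\partial_eY[W]=O(\e).
\]
Also $W_e$ is within $C\e$ of an affine function. The interior estimate \cite[Theorem 9.11]{GT} gives
\begin{equation}\label{T}
\|T\|_{L^{2q'}(B_{3/4})}\le C\e.
\end{equation}
A second differentiation gives
\begin{align*}
LW_{ee}={}&-D^2G(D^2W)[D^2W_e,D^2W_e]\\
&-D_y^2\phi\big[\partial_eY[W],\partial_eY[W]\big]+D_y\phi\cdot(0,D_\xi W_{ee}).
\end{align*}
The middle term is nonpositive. The first $k$ rows of $D^2W_e$ consist of first derivatives of $\Sigma$. By \eqref{struct} and \eqref{phi},
\begin{equation}\label{super}
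LW_{ee}\le f:=C(\e+T)|D\Sigma|+CT^2|\Sigma|.
\end{equation}
By \eqref{T} and H\"older's inequality, every ball $B\subset B_{3/4}$ satisfies
\begin{equation}\label{f}
\|f\|_{L^1(B)}\le C\e\big(\|D\Sigma\|_{L^q(B)}+\|\Sigma\|_{L^q(B)}\big).
\end{equation}

\emph{Step 4. Absorbing $D\Sigma$.} By polarization, finitely many of the functions $W_{ee}$ determine $\Sigma$ linearly. Apply Lemma \ref{lem:lin} to them, with $\kappa=1/2$, after rescaling a ball $B_{2s}(z)\subset B_{3/4}$ to unit size. Since $q'>n$,
\begin{align*}
s\|D\Sigma\|_{L^q(B_s(z))}&\le C\|\Sigma\|_{L^q(B_1)}+Cs^{2-n/q'}\|f\|_{L^1(B_{2s}(z))}\\
&\le C\|\Sigma\|_{L^q(B_1)}+C\e s\|D\Sigma\|_{L^q(B_{2s}(z))}.
\end{align*}
We absorb the last term by a covering argument as in \cite{Si}. Let $\Xi$ be the supremum of the left side over all $z,s$ with $B_{4s}(z)\subset B_{3/4}$. It is finite because $\Sigma\in C^1(\overline B_{3/4})$. For such $z,s$, cover $B_{2s}(z)$ by $C(n)$ balls of radius $s/2$ centered in it. Each of them competes in the supremum. Thus $\Xi\le C\|\Sigma\|_{L^q(B_1)}+C\e\,\Xi$. For small $\e$ this gives $\|D\Sigma\|_{L^q(B_{1/2})}\le C\|\Sigma\|_{L^q(B_1)}$, and so
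\[
\|f\|_{L^1(B_{1/2})}\le C\e\|\Sigma\|_{L^q(B_1)}.
\]

\emph{Step 5. Conclusion.} Since $H_{ee}\ge0$, we have $(W_{ee})^-\le|D^2\chi|$. Apply Lemma \ref{lem:lin} to \eqref{super} on $B_{1/2}$ and use \eqref{chi}. For $0<\kappa\le1$,
\[
\|\Sigma\|_{L^q(B_{1/4})}\le\frac C{|B_{\kappa/4}|}\int_{B_{\kappa/4}}|\Sigma|+C\kappa^{-n}\big(\mathcal E+\e\|\Sigma\|_{L^q(B_1)}\big).
\]
Now $\Sigma=S(z_1+r\,\cdot)+D_t^2\chi$, so another use of \eqref{chi} gives
\[
m(z_1,r/4)\le Cm(z_1,\kappa r/4)+C\kappa^{-n}\big(\mathcal E+r^\alpha m(z_1,2r)\big).
\]
Let $\iota\to0$ and replace $r$ by $4r$.
\end{proof}

\subsection{Propagation of smallness}
In this subsection we assume also that
\begin{equation}\label{power}
\omega(\theta\tau)\le\theta^{\alpha/2}\omega(\tau)\qquad(0<\theta\le1,\ \tau>0).
\end{equation}
Let $0<\delta<\min(1,r_0^\alpha)$ be a constant, to be fixed in the next lemma. To each level $\mu>0$ we attach the radius
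\begin{equation}\label{rho}
\rho(\mu)=\max\big\{r>0:\ r^\alpha\le\delta,\ \ \omega(r\mu)+r^\gamma\le\delta\mu\big\}.
\end{equation}
The monotonicity of $\omega(\tau)/\tau$, together with \eqref{power} and $\gamma\ge\alpha$, gives
\begin{equation}\label{rhoscale}
\theta^{2/\alpha}\rho(\mu)\le\rho(\theta\mu)\le\rho(\mu)\qquad(0<\theta\le1).
\end{equation}
We first remove the larger ball from \eqref{H}.

\begin{lemma}\label{lem:growth}
If $\delta$ is small enough, then for all $\mu>0$, $z\in B_R(z_0)$ and $0<s\le r\le\rho(\mu)$,
\[
m(z,r)\le C(r/s)^{\alpha/8}\big(m(z,s)+\mu\big).
\]
\end{lemma}

\begin{proof}
Write $m_\mu=m+\mu$. Call $(z,r)$ \emph{admissible} if $0<r\le\rho(\mu)$ and $|z-z_0|+20r<2R$. For such pairs, \eqref{H}, \eqref{mod} and \eqref{rho} give
\begin{equation}\label{Hlin}
m_\mu(z,r)\le C_0m_\mu(z,\kappa r)+2C_0\kappa^{-n}\delta\,m_\mu(z,8r).
\end{equation}
Call $(z,r)$ \emph{doubling} if $m_\mu(z,r)\le2C_0m_\mu(z,r/2)$.

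Suppose that $(z,r)$ is admissible and that all admissible pairs of radius $r/2$ are doubling. If $z',z''\in B_{8r}(z)$ and $|z'-z''|\le r/4$, then $(z',r/2)$ is admissible, and
\[
m_\mu(z',r/2)\le2C_0m_\mu(z',r/4)\le2^{n+1}C_0m_\mu(z'',r/2).
\]
Every point of $B_{8r}(z)$ is joined to $z$ by $32$ such steps. Covering $B_{8r}(z)$ by balls of radius $r/2$, we get
\begin{equation}\label{chain}
m_\mu(z,8r)\le C_1m_\mu(z,r/2),\qquad C_1=C_1(n,C_0).
\end{equation}
Define $\kappa_0\in(0,1)$ by $\kappa_0^{-\alpha/8}=2C_0$, and fix $\delta$ so that $2^{n+2}C_0C_1\kappa_0^{-n}\delta\le1$. Then \eqref{chain} and \eqref{Hlin} with $\kappa=1/2$ show that $(z,r)$ is doubling.

Since $S$ is uniformly continuous and $\mu>0$, all admissible pairs of sufficiently small radius are doubling. By induction over dyadic ranges of radii, all admissible pairs are doubling, and \eqref{chain} holds for all of them. In particular $m_\mu(z,8r)\le2^nC_1m_\mu(z,r)$. The last term of \eqref{Hlin} with $\kappa=\kappa_0$ can therefore be absorbed:
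\[
m_\mu(z,r)\le\kappa_0^{-\alpha/8}m_\mu(z,\kappa_0r).
\]
Iterate this $j$ times, where $\kappa_0^jr<s\le\kappa_0^{j-1}r$, and use $m_\mu(z,\kappa_0^jr)\le\kappa_0^{-n}m_\mu(z,s)$.
\end{proof}

\begin{proposition}\label{prop:small}
Under \eqref{power}, there are $\theta\in(0,1)$ and $C$ such that
\[
m(z,\rho(\mu))\le C\mu
\]
whenever $\mu>0$, $z\in B_R(z_0)$ and $|z-z_0|<\frac12\sum_{j\ge1}\rho(\theta^j\mu)$.
\end{proposition}

\begin{proof}
Put $\Phi(z,\mu)=m(z,\rho(\mu))/\mu$. Let $z,z'\in B_R(z_0)$ satisfy $|z-z'|\le s:=\rho(\theta\mu)/2$. Then $m(z,s)\le2^nm(z',\rho(\theta\mu))$. Lemma \ref{lem:growth} and \eqref{rhoscale} give
\[
\Phi(z,\mu)\le C\theta^{-1/4}\big(\theta\,\Phi(z',\theta\mu)+1\big),
\]
with $C$ independent of $\theta$. Fix $\theta$ so small that this implies
\begin{equation}\label{rec}
\Phi(z,\mu)\le\theta^{1/2}\Phi(z',\theta\mu)+C_2.
\end{equation}
Since $S\in C^\alpha$ vanishes at $z_0$, we have $m(z_0,s)\le Cs^\alpha$. For $\mu\le1$, Lemma \ref{lem:growth} with $s=\mu^{1/\alpha}\rho(\mu)$ therefore gives
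\begin{equation}\label{start}
\Phi(z_0,\mu)\le C\mu^{-1/8}.
\end{equation}
Given $z$ as in the statement, choose points $z^0=z,z^1,z^2,\dots$ on the segment from $z$ to $z_0$, with $|z^j-z^{j-1}|\le\rho(\theta^j\mu)/2$ and $z^j=z_0$ for large $j$. By \eqref{rec} and \eqref{start}, for large $j$,
\[
\Phi(z,\mu)\le C\theta^{j/2}(\theta^j\mu)^{-1/8}+\frac{C_2}{1-\theta^{1/2}}.
\]
Let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}\label{sec:osgood}
The rank is constant near any point where $D^2w>0$. By \eqref{S}, it remains to show that $S\equiv0$ near $z_0$.

We first arrange \eqref{power}. Let $\omega_0$ be an Osgood modulus of $g$ on the chosen compact set. Replacing it by $\min(\omega_0,C\tau^\alpha)$, we may assume $\omega_0\le C\tau^\alpha$. Define
\[
\omega(\tau)=\sup_{0<\sigma\le1}\sigma^{-\alpha/2}\omega_0(\sigma\tau).
\]
This is a modulus with $\omega_0\le\omega\le C\tau^\alpha$, and it satisfies \eqref{power}. Let $b=2/\alpha$ and $\tau\le1$. If $\sigma\tau\ge\tau^b$, then
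\[
\sigma^{-\alpha/2}\omega_0(\sigma\tau)\le\tau\,\frac{\omega_0(\sigma\tau)}{\sigma\tau}\le\tau^{1-b}\omega_0(\tau^b).
\]
If $\sigma\tau\le\tau^b$, the left side is at most $C(\sigma\tau)^{\alpha/2}\le C\tau\le C\tau^{1-b}\omega_0(\tau^b)$. Hence
\[
\int_0^1\frac{d\tau}{\omega(\tau)}\ge\frac1C\int_0^1\frac{\tau^{b-1}\,d\tau}{\omega_0(\tau^b)}=\infty,
\]
so $\omega$ is still Osgood. We use it in Proposition \ref{prop:small}.

Fix $\mu>0$ and let $\mu_j=\theta^j\mu$. We claim that $\sum\rho(\mu_j)=\infty$. We may suppose $\rho(\mu_j)\to0$. Then $\tau_j=\mu_j\rho(\mu_j)$ decreases to $0$, and $\omega(\tau_j)=\delta\mu_j$ for large $j$ because $\gamma=\infty$. Therefore
\[
\int_{\tau_{j+1}}^{\tau_j}\frac{d\tau}{\omega(\tau)}\le\frac{\tau_j}{\delta\mu_{j+1}}=\frac{\rho(\mu_j)}{\delta\theta},
\]
and the claim follows by summing.

Proposition \ref{prop:small} now gives $m(z,\rho(\mu))\le C\mu$ for all $z\in B_R(z_0)$ and all $\mu>0$. If $S(z)\ne0$, continuity would give $\inf_{0<r\le r_0}m(z,r)>0$, a contradiction as $\mu\to0$. \qed

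\section{Strong convexity for H\"older equations}\label{sec:holder}

Without Osgood's condition the rank can drop. The next theorem shows that $Dw$ must then be flat at a definite rate.

\begin{theorem}\label{thm:flat}
Assume \textup{(H1)} and \textup{(H2)}, and define $\beta$ by \eqref{beta}. If $\det D^2w(y_0)=0$, then there are points $y_j\ne y_j'$, both tending to $y_0$, with
\[
|Dw(y_j)-Dw(y_j')|\le C|y_j-y_j'|^{1/\beta}.
\]
\end{theorem}

\begin{proof}
Take $\omega(\tau)=C\tau^\alpha$, which satisfies \eqref{power}. Since $\alpha<1$, we have $\rho(\mu)\to0$ as $\mu\to0$. So for small $\mu$ the radius $r=\rho(\mu)$ solves $C(r\mu)^\alpha+r^\gamma=\delta\mu$. One of the two terms on the left is at least $\delta\mu/2$, whence
\[
\mu\le Cr^\nu,\qquad\nu=\min\Big\{\frac\alpha{1-\alpha},\gamma\Big\}=\frac1\beta-1.
\]
Proposition \ref{prop:small} at $z=z_0$ gives $m(z_0,r)\le Cr^\nu$ for arbitrarily small $r$. By Fubini's theorem, $B_r(z_0)$ contains a segment of length $r$, parallel to the first $t$ axis, on which $\int|S|\le Cr^{1+\nu}$. Between its endpoints, $y=(t,\eta)$ changes by at least $r$, while $Dw=(D_th,\xi)$ changes by at most $Cr^{1+\nu}=Cr^{1/\beta}$.
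\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec:proofs}

We return to $U$, $w$ and $\Omega$ from Section \ref{sec:dual}. When $w\in C^{2,\alpha}(\Omega)$, two observations apply.
\begin{enumerate}
\item[(i)] \emph{If $D^2w$ has locally constant rank, then $D^2w>0$.} Otherwise $\det D^2w\equiv0$ on the connected set $\Omega$, and $B_1=Dw(\Omega)$ has measure zero by the area formula.
\item[(ii)] \emph{If $D^2w>0$ on $\Omega$, then $u\in C^{2,\alpha}(B_1)$.} The fibers of $Dw:\Omega\to B_1$ are convex and discrete, so $Dw$ is a $C^{1,\alpha}$ diffeomorphism. Its inverse is $DU$, and
\begin{equation}\label{inv}
D^2U=(D^2w)^{-1}\circ DU.
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm:BS} and Lemma \ref{lem:F}, $w$ satisfies the hypotheses of Theorem \ref{thm:rank}. Regularity follows from (i) and (ii).

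We turn to \eqref{est}. Since $Dw$ is $1$-Lipschitz, $\Omega$ contains the ball of radius $1-|Dw(y)|$ about each of its points $y$. The right side of \eqref{rot} has $C^\alpha$ norm at most $C(n,K)$ there. Lemma \ref{lem:unif}, rescaled and applied to $|y|^2/2-2w$, gives
\begin{equation}\label{wunif}
\|D^2w\|_{C^\alpha(B_{d/4}(y))}\le C(n,\alpha,K,d)\qquad\text{if }|Dw(y)|\le1-d.
\end{equation}
In view of \eqref{inv} and \eqref{wunif}, it suffices to bound $|D^2u|$ on $B_{1/2}$.

Suppose that $u_j,\psi_j$ satisfy the hypotheses with the same $\alpha,\omega,K$, and that $|D^2u_j(x_j)|\to\infty$ with $x_j\in B_{1/2}$. Along a subsequence, $u_j\to u$ and $\psi_j\to\psi$ uniformly, and $y_j=DU_j(x_j)\to y_*$. The limit $u$ is convex and Lipschitz. The limit $\psi$ is $C^\alpha$, partially convex, and has modulus $\omega$ on $B_1\times(-2K,2K)\times B_{2K}$.

The transforms $w_j$ converge locally in $C^1$ to the transform $w$ of $u$. Thus $|Dw(y_*)|\le1/2$, so $y_*\in\Omega$. By \eqref{wunif}, $w_j\to w$ locally in $C^2(\Omega)$, and $w\in C^{2,\alpha}(\Omega)$ solves \eqref{dual} for the limit phase. Theorem \ref{thm:rank} and (i) give $D^2w(y_*)>0$. Then $D^2U_j(x_j)=D^2w_j(y_j)^{-1}$ is bounded, a contradiction.
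\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Morrey's inequality and the absolute continuity of the integral give $W^{2,n/(1-\beta)}\subset c^{1,\beta}$. So let $u\in c^{1,\beta}$. Theorem \ref{thm:BS} applies because $u\in C^1$, and (H1) and (H2) hold.

Suppose $\det D^2w(y_0)=0$ for some $y_0\in\Omega$. Take $y_j,y_j'$ from Theorem \ref{thm:flat}, and put $x_j=Dw(y_j)$ and $x_j'=Dw(y_j')$. These tend to $Dw(y_0)\in B_1$. Since $U\in c^{1,\beta}$,
\[
|y_j-y_j'|=|DU(x_j)-DU(x_j')|=o(|x_j-x_j'|^\beta)=o(|y_j-y_j'|),
\]
which is impossible. Hence $D^2w>0$, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We rotate by a small angle, as in Yuan \cite{Y2}. Put $\vartheta(x)=\psi(x,u(x))$. After localizing, $\vartheta\ge(n-2)\pi/2+2n\tau$ near $\overline B_1$, with $0<2n\tau<\pi/2$. Every test function touching $u$ from above then has Hessian at least $-\cot(2n\tau)I$. So $u+\cot(2n\tau)|x|^2/2$ is convex \cite[Lemma 1]{ALL}. In particular $u$ is Lipschitz, and $\vartheta$ is $C^\alpha$ and Osgood continuous.

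We use two known facts. The set $\{\Theta\ge c\}$ is convex for $c\ge(n-2)\pi/2$ \cite[Lemma 2.1]{Y2}. For large $A$, the function $-e^{-A\Theta}$ is concave on $\Gamma=\{\Theta\ge(n-2)\pi/2+n\tau\}$ \cite[Corollary 2.3]{CPW}.

Let $b=\cot\tau$, and use the uniformly convex function $U=u+b|x|^2/2$ in \eqref{w}. Again $w\in C^{1,1}$, the set $\Omega$ is open and connected, and (i) and (ii) are valid. The subtraction formula for the tangent gives
\begin{equation}\label{tan}
\Theta(P-bI)=\Theta\big(bI-(1+b^2)P^{-1}\big)+n\tau\qquad(P>0).
\end{equation}
Set $v=b|y|^2/2-(1+b^2)w$. We claim that
\begin{equation}\label{rot3}
\Theta(D^2v)=\vartheta(Dw)-n\tau
\end{equation}
at each $y_0\in\Omega$ where $w$ is twice differentiable. The argument follows \cite{CSY}.

Let $Q$ be the second order Taylor polynomial of $w$ at $y_0$ plus $\e|y-y_0|^2$. It touches $w$ from above at $y_0$, so its Legendre transform touches $U$ from below at $Dw(y_0)$. The supersolution property and \eqref{tan} give $\le$ in \eqref{rot3} as $\e\to0$.

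Conversely, \eqref{eq} holds almost everywhere, and the singular part of the measure $D^2u$ is nonnegative. By convexity of $\{\Theta\ge c\}$, the mollifications of $u$ satisfy $\Theta(D^2u_\e)\ge\vartheta-o(1)$ uniformly. The corresponding $w_\e$ and $v_\e$ converge locally in $C^1$ and are smooth near $y_0$. By \eqref{tan}, $\Theta(D^2v_\e)\ge\vartheta(Dw_\e)-n\tau-o(1)$ there. So $v$ is a viscosity subsolution of \eqref{rot3}, which proves the claim.

Thus $D^2v$ lies almost everywhere in a compact convex set $\mathcal C\subset\Gamma$. The infimum of the tangent affine functions of $-e^{-A\Theta}$ at points of $\mathcal C$ is a concave, uniformly elliptic operator which agrees with $-e^{-A\Theta}$ on $\mathcal C$. The $C^{1,1}$ function $v$ solves the resulting equation almost everywhere, hence in the viscosity sense, and the right side is $C^\alpha$. By \cite[Theorems 6.6 and 8.1]{CC}, $w\in C^{2,\alpha'}(\Omega)$ for some $\alpha'\in(0,\alpha]$.

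Finally, $w$ solves \eqref{dual} with
\[
F(M)=\exp\big(-A\Theta(bI-(1+b^2)M)-An\tau\big),\qquad g=-e^{-A\vartheta(x)}.
\]
Let $\mathcal U=\{M:\Theta(bI-(1+b^2)M)>(n-2)\pi/2\}$. If $P>0$ and $P^{-1}\in\mathcal U$, then \eqref{tan} shows that $P-bI$ is interior to $\Gamma$ and that $F(P^{-1})=e^{-A\Theta(P-bI)}$. So (H1) holds. Theorem \ref{thm:rank}, (i) and (ii) give $u\in C^{2,\alpha'}$.
\end{proof}

\section{Singular solutions}\label{sec:sing}

\subsection{Necessity of Osgood's condition}
Examples with power moduli are known; see \cite{B}, and \cite{JL} for a one-dimensional profile in a related equation. Such a profile exists for every non-Osgood modulus, and a corner can be added to it.

\begin{proposition}
Let $\omega$ be a modulus with $\int_0^1d\tau/\omega<\infty$, and let $0<\alpha<1$. There is a phase $\psi(x)\in C^\alpha(B_1)$, with modulus $\omega$ and values in $((n-2)\pi/2,n\pi/2)$, for which \eqref{eq} has a convex viscosity solution that is not $C^1$.
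\end{proposition}

\begin{proof}
Replace $\omega$ by $\min(\omega,\tau^\alpha)$, whose reciprocal is still integrable. Write $x=(x_1,x')$, and for $a>0$ set
\begin{align*}
u(x)&=|x_1|+\int_0^{|x_1|}\!\!\int_0^s\frac{d\tau}{\omega(\tau)}\,ds+\frac a2|x'|^2,\\
\psi(x)&=\frac\pi2+(n-1)\arctan a-\arctan\omega(|x_1|).
\end{align*}
Then $u$ is convex and not $C^1$. The phase has modulus $\omega$ by subadditivity, and it has the stated range for large $a$. Where $x_1\ne0$, the equation holds classically.

On $\{x_1=0\}$, no $C^2$ function touches $u$ from above. If $\varphi$ touches from below there, then $D^2_{x'}\varphi\le aI$. By the min-max principle, $n-1$ eigenvalues of $D^2\varphi$ are at most $a$. Hence $\Theta(D^2\varphi)<\pi/2+(n-1)\arctan a=\psi$.
\end{proof}

\subsection{Sharpness of the exponent \eqref{beta}}
We use the radial example of \cite[Remark 1.2]{BS2}. For $0<\beta<1$, the function $u=|x|^{1+\beta}/(1+\beta)$ lies in $C^{1,\beta}$, and in $W^{2,\ell}$ for all $\ell<n/(1-\beta)$, but not in $C^{1,1}$. With $\Psi(\tau)=n\pi/2-(n-1)\arctan\tau-\arctan(\tau/\beta)$, it satisfies
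\[
\Theta(D^2u)=\Psi(|x|^{1-\beta})=\Psi(|Du|^{1/\beta-1})
\]
away from $0$. Both equations hold in the viscosity sense at $0$, where the phase is $n\pi/2$ and no test function touches from above.

If \eqref{beta} gives $\beta=1-\alpha$, take $\psi=\Psi(|x|^\alpha)$, which is $C^\alpha$ and independent of $p$. If it gives $\beta=1/(1+\gamma)$, take $\psi=\Psi(|p|^\gamma)$. This phase is $C^{0,\gamma}$ for $\gamma\le1$ and $C^{1,\gamma-1}$ for $1<\gamma\le2$, so it is $C^\alpha$ and partially convex of order $\gamma$. In both cases $\psi$ satisfies the hypotheses of Theorem \ref{thm2}, and $u$ is singular.

\end{document}
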